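\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\title{An almost tight bound for the Erd\H{o}s--Sands--Sauer--Woodrow problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every $k$-arc-coloured tournament has a set of $\cO(2^k \log^2 k)$ vertices from which every vertex can be reached by a monochromatic directed path, and that $2^{k-2}$ vertices may be needed. This determines the growth rate in a problem of Erd\H{o}s, Sands, Sauer, and Woodrow from 1982, and improves the bound $k^{(1+o(1))k}$ of Bousquet, Lochet, and Thomass\'e.
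\end{abstract}

\section{Introduction}

In an arc-coloured tournament, a set $S$ of vertices \emph{reaches} a vertex $x$ if $x \in S$ or some monochromatic directed path leads from $S$ to $x$. Let $f(k)$ be the least integer such that every finite $k$-arc-coloured tournament has a set of at most $f(k)$ vertices that reaches every vertex. In 1982, Sands, Sauer, and Woodrow \cite{SSW82} proved that $f(2) = 1$ and $f(3) \ge 3$, and they asked, as did Erd\H{o}s, whether $f(k)$ is always finite. This remained open even for three colours until Bousquet, Lochet, and Thomass\'e \cite{BLT19} showed that
\[
    f(k) = \cO(k^{k+2} \log k).
\]
To the best of our knowledge, no exponential upper bound has been proved since. In the other direction, giving pairwise incomparable sets of colours to different blocks of vertices yields a lower bound of order $2^k/\sqrt{k}$.\footnote{We recall this construction from the work of P\'alv\"olgyi and Gy\'arf\'as \cite{PG14}, but have not been able to re-check the attribution. Theorem~\ref{thm:lower} refines it and is proved from scratch.} These bounds leave open whether $f(k)$ grows exponentially or like a factorial.

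We show that the growth is exponential, with base $2$.

\begin{theorem}\label{thm:upper}
For $k \ge 2$, every $k$-arc-coloured tournament has a set of $\cO(2^k \log^2 k)$ vertices that reaches every vertex. Moreover, only paths with at most two arcs are needed.
\end{theorem}

One special case has been studied in its own right. A tournament is \emph{$k$-transitive} if its arcs can be coloured with $k$ colours so that each colour class is a transitive relation. Reaching a vertex is then the same as dominating it. Gy\'arf\'as conjectured that the largest domination number $p(k)$ of a $k$-transitive tournament is finite, and P\'alv\"olgyi and Gy\'arf\'as \cite{PG14} related this to the covering of point sets by boxes \cite{BL87} and to domination in majority tournaments \cite{ABKKW06}. Theorem~\ref{thm:upper} is close to best possible already in this case.

\begin{theorem}\label{thm:lower}
For $k \ge 2$, there is a $k$-transitive tournament with domination number at least $2^{k-2}$.
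\end{theorem}

Together, the two theorems give
\[
    2^{k-2} \le p(k) \le f(k) = \cO(2^k \log^2 k),
\]
so both functions are $2^{k + \cO(\log\log k)}$. The upper bound also applies to any $k$ quasi-orders on a finite set such that every two elements are comparable in at least one of them, since we can keep one arc for each pair. We do not know whether the factor $\log^2 k$ can be removed, and our results do not determine $f(3)$.

From \cite{BLT19} we take the use of the minimax theorem and the idea of extending an arc backwards to a randomly sampled vertex. The factor $k^k$ in that paper comes from repeatedly passing to the most popular colour. Axenovich, Cames van Batenburg, Janzer, Michel, and Rundstr\"om \cite{ACJMR26} recently reduced a factorial of the same origin in the multicolour Ramsey number of odd cycles, and our argument has some features in common with theirs. They count colours at each vertex separately and, in the spirit of Hansel \cite{H64}, use weights that are exponential in this count. They then spread the factor $k$ lost to the most popular colour over $\ell$ steps of geometric growth, so that only a constant remains when $\ell$ is logarithmic in $k$. We also give each vertex its own set of colours. Our growth takes place among sets of colours, where theirs takes place in neighbourhoods: a vertex with no popular colour has $\ell = \cO(\log k)$ unpopular ones, each of these doubles its weight, and the gain of $2^\ell$ pays for all the factors of $k$ that we lose.

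\textbf{Notation.} Logarithms are natural unless a base is shown. We add a loop of colour $1$ at every vertex of a coloured tournament, which does not change what a set reaches. Let $N_c(x)$ be the set of vertices $y$ such that $y \to x$ is an arc of colour $c$, and write $N_Z(x) \coloneqq \bigcup_{c \in Z} N_c(x)$ and $N(x) \coloneqq N_{[k]}(x)$. A \emph{measure} is a non-negative function on the vertices, extended additively to sets, and $\abs{\nu}$ is the total mass of $\nu$.

\section{Measures that settle every vertex}\label{sec:key}

Throughout this section, $k$ is sufficiently large and we fix a $k$-arc-coloured tournament. The \emph{palette} of a vertex $y$ with respect to a measure $\nu$ is
\[
    P_\nu(y) \coloneqq \{c \in [k] : \nu(N_c(y)) \ge \tau\}, \qquad \text{where } \tau \coloneqq 4 \log k.
\]
A random set with intensity $\nu$ is likely to send an arc to $y$ in each of these colours. Call an arc $y \to x$ \emph{good} if its colour lies in $P_\nu(y)$. A probability measure $\mu$ \emph{settles} $x$ if the tails of the good arcs entering $x$ have $\mu$-measure at least $1/4$. The main work lies in the next lemma, from which Theorem~\ref{thm:upper} will follow by sampling.

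\begin{lemma}\label{lem:key}
There is a measure $\nu$ with $\abs{\nu} = \cO(2^k \log^2 k)$ and a family $\cM$ of at most $2^{k+1}$ probability measures such that every vertex is settled by a member of $\cM$.
\end{lemma}

We need two simple facts. For non-empty sets of vertices $X$ and $Y$, say that $X$ \emph{beats} $Y$ if there is a probability measure $\mu$ on $X$ with $\mu(N(y)) \ge 1/2$ for all $y \in Y$. We call such a $\mu$ a \emph{witness}. The first part of the following lemma is well known \cite{FR95,ABKKW06,BLT19}.

\begin{lemma}\label{lem:minimax}
Every non-empty set beats itself. Of any two disjoint non-empty sets, one beats the other.
\end{lemma}

\begin{proof}
If $X$ does not beat $Y$, then by the minimax theorem there is a probability measure $\lambda$ on $Y$ such that $\lambda(\{y : x \to y\}) < 1/2$ for all $x \in X$. If $X = Y$, this is impossible, since two independent $\lambda$-random vertices $x$ and $y$ satisfy $x \to y$ with probability at least $1/2$. If $X$ and $Y$ are disjoint, then $\lambda$ witnesses that $Y$ beats $X$.
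\end{proof}

For $P \subseteq Q \subseteq [k]$, the \emph{interval} $[P,Q]$ consists of all sets $Z$ with $P \subseteq Z \subseteq Q$. Its \emph{weight} is $2^{-d}$, where $d = k - \abs{Q \setminus P}$ is the number of colours on which its members agree. This is the proportion of all sets of colours that it contains.

\begin{lemma}\label{lem:intervals}
There is a family $\cZ$ of at most $2^k/k^5$ subsets of $[k]$ that meets every interval of weight at least $4k^6 \cdot 2^{-k}$.
\end{lemma}

\begin{proof}
Include each subset of $[k]$ independently with probability $1/(2k^5)$. By Markov's inequality, the family is too large with probability at most $1/2$. An interval of the stated weight has at least $4k^6$ members, so it is missed with probability at most $e^{-2k}$. There are $3^k$ intervals in total, and $3^k e^{-2k} < 1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\ell \coloneqq \ceil{6 \log_2 k} + 2$ and $q \coloneqq k^2$, and let $\cZ$ be given by Lemma~\ref{lem:intervals}. We start with $\nu = 0$ and $\cM = \emptyset$ and only ever add to them. So, palettes can only grow, and a vertex that is settled by a member of $\cM$ stays settled. The following is immediate from the definitions.
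\begin{itemize}
    \item[$(\ast)$] Let $\mu \in \cM$ be supported on vertices whose palettes contain $Z$, and let $\mu(N(x)) \ge 1/2$. Then either $x$ is settled or $\mu(N_{[k] \setminus Z}(x)) > 1/4$.
\end{itemize}

We proceed in rounds $i = 0, \dots, k$, and ensure that every unsettled vertex has a palette of size at least $i$ when round $i$ begins. During round $i$, call a vertex \emph{finished} if it is settled or its palette has size greater than $i$. It suffices to finish every vertex in each round, because after round $k$ all vertices are then settled. For each $P \subseteq [k]$ of size $i$, let $X_P$ be the set of vertices that are unsettled and have palette $P$ at the start of the round.

\textbf{Vertices with a popular colour.} For each non-empty $X_P$, let $\mu_P$ witness that $X_P$ beats itself. Put $\mu_P$ into $\cM$ and add $8\ell\tau \cdot \mu_P$ to $\nu$.

Suppose that $x \in X_P$ is still unfinished. Every colour $c \notin P$ then satisfies $\mu_P(N_c(x)) < 1/(8\ell)$, as otherwise it would have entered the palette of $x$. By $(\ast)$, these values sum to more than $1/4$, and those below $1/(8k)$ contribute less than $1/8$. Hence, there is a set $B(x) \subseteq [k] \setminus P$ of $\ell$ colours such that
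\[
    \mu_P(N_c(x)) \ge \frac{1}{8k} \qquad \text{for all } c \in B(x).
\]
To \emph{activate} $P$ means to add $8k\tau \cdot \mu_P$ to $\nu$ (we do nothing if $X_P$ is empty). Once $P$ is activated, the palette of each such $x$ contains $P \cup B(x)$, and in particular $x$ is finished. However, we can afford to activate only a small proportion of the sets $P$.

The interval $[P, P \cup B(x)]$ has weight $2^{\ell - k} \ge 4k^6 \cdot 2^{-k}$, so it contains some $Z(x) \in \cZ$. Let $X_{P,Z}$ be the set of currently unfinished vertices $x \in X_P$ with $Z(x) = Z$. These sets are pairwise disjoint, and we keep them fixed for the rest of the round. Declare the pair $(P,Z)$ \emph{open} if $X_{P,Z}$ is non-empty. Open pairs satisfy $P \subseteq Z$, so there are at most $3^k$ of them. We will \emph{close} them all, closing $(P,Z)$ only when every vertex of $X_{P,Z}$ is finished.

\textbf{Closing the pairs.} We repeat the following two steps until no pair is open.

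First, for every $Z \in \cZ$ that lies in fewer than $2q$ open pairs $(P,Z)$, activate the corresponding sets $P$ and close these pairs. Afterwards, each $Z$ lies either in no open pair or in at least $2q$.

Second, if open pairs remain, give every $i$-subset of $[k]$ a label from $[q]$, in a way specified below. Let $Y_{Z,j}$ be the union of the sets $X_{P,Z}$ over all open pairs $(P,Z)$ in which $P$ has label $j$. Activate every set with label $1$ and close its pairs. Now the palette of every vertex of $Y_{Z,1}$ contains $Z$. For every $Z \in \cZ$ and $j \ne 1$ such that $Y_{Z,1}$ beats $Y_{Z,j}$, choose a witness $\mu$, put it into $\cM$, and add $4k\tau \cdot \mu$ to $\nu$. By $(\ast)$, each $x \in Y_{Z,j}$ is either settled or satisfies $\mu(N_c(x)) > 1/(4k)$ for some $c \notin Z$. In the latter case, $c$ now lies in the palette of $x$, and it did not at the start of the round since that palette was contained in $Z$. So, all of $Y_{Z,j}$ is finished, and we close the pairs that formed it.

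We claim that the labels can be chosen so that the second step closes at least $1/8$ of the open pairs and activates at most $8\binom{k}{i}/q$ sets. Choose them independently and uniformly at random. Fix a set $Z$ that lies in $g \ge 2q$ open pairs, and let $g_j$ be the number of these with label $j$. Since $g_1 - g_2$ has mean $0$ and variance $2g/q$,
\[
    \bE \min(g_1,g_2) = \frac{g}{q} - \frac12 \, \bE \abs{g_1 - g_2} \ge \frac{g}{q} - \frac12 \sqrt{\frac{2g}{q}} \ge \frac{g}{2q}.
\]
For $h \in [q]$, let $C_h$ be $g_h$ plus the sum of $g_j$ over all $j \ne h$ such that $Y_{Z,h}$ beats $Y_{Z,j}$. Then $C_1$ is the number of pairs closed at $Z$, and all the $C_h$ have the same distribution. By Lemma~\ref{lem:minimax}, we have $\sum_h C_h \ge g + \sum_{h < j} \min(g_h,g_j)$, and so
\[
    \bE C_1 \ge \frac1q \left( g + \binom{q}{2} \frac{g}{2q} \right) \ge \frac{g}{4}.
\]
Summing over $Z$, the expected proportion of open pairs that we close is at least $1/4$. This proportion is at most $1$, so it is at least $1/8$ with probability at least $1/7$. By Markov's inequality, more than $8\binom{k}{i}/q$ sets receive label $1$ with probability at most $1/8$. This proves the claim. As $3^k (7/8)^{9k} < 1$, the second step is performed at most $9k$ times in the round, and then every vertex is finished.

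\textbf{The total mass.} Over all rounds, there are at most $2^k$ measures $\mu_P$, and their initial additions to $\nu$ have mass at most $8\ell\tau \cdot 2^k$. In each round, the first step closes pairs at a given $Z$ at most once. The total number of activations is therefore at most
\[
    (k+1) \cdot 2q\abs{\cZ} + \sum_{i=0}^k 9k \cdot \frac{8}{q}\binom{k}{i} = \cO(2^k/k),
\]
and each adds mass at most $8k\tau$. Finally, the second step uses at most $(k+1) \cdot 9k \cdot q\abs{\cZ} = \cO(2^k/k)$ witnesses in total, and each adds mass $4k\tau$. Hence, $\abs{\cM} \le 2^k + \cO(2^k/k) \le 2^{k+1}$ and $\abs{\nu} = \cO(\ell\tau \cdot 2^k) = \cO(2^k \log^2 k)$.
\end{proof}

\section{Consequences for domination by monochromatic paths}\label{sec:consequences}

We now turn the measure $\nu$ into a set of vertices. For a probability measure $\mu$ and a set $S$, define the \emph{deficit}
\[
    D_\mu(S) \coloneqq \sum_y \mu(y) \cdot \abs{\{c \in P_\nu(y) : N_c(y) \cap S = \emptyset\}}.
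\]
This is at most $k$ and does not increase when $S$ grows. A single random sample makes it small for most $\mu \in \cM$. To deal with the others, we use the following inequality of Finner \cite{F92}. Let $(\xi_z)_z$ be a finite family of independent random variables, and for each $j$ in a finite index set let $F_j > 0$ be a function of $(\xi_z)_{z \in A_j}$. If the numbers $p_j \ge 0$ satisfy $\sum_{j : z \in A_j} p_j \le 1$ for every $z$, then
\begin{equation}\label{eq:finner}
    \bE \prod_j F_j^{p_j} \le \prod_j (\bE F_j)^{p_j}.
\end{equation}

\begin{lemma}\label{lem:sampling}
Let $k$ be sufficiently large, let $\nu$ be a measure, and let $\cM$ be a family of at most $2^{k+1}$ probability measures. Then there is a set $S$ with $\abs{S} \le 6\abs{\nu} + 2^k$ such that $D_\mu(S) < 1/4$ for all $\mu \in \cM$.
\end{lemma}

\begin{proof}
Let $R$ contain each vertex $z$ independently with probability $1 - e^{-\nu(z)}$. Then $\bE\abs{R} \le \abs{\nu}$, and for $c \in P_\nu(y)$ the set $R$ misses $N_c(y)$ with probability at most $e^{-\tau} = k^{-4}$. So, $\bE D_\mu(R) \le k^{-3}$, and $D_\mu(R) \ge 1/4$ has probability at most $4k^{-3}$. By Markov's inequality, there is an outcome $R_1$ with $\abs{R_1} \le 3\abs{\nu}$ for which at most $12k^{-3}\abs{\cM}$ measures $\mu \in \cM$ have $D_\mu(R_1) \ge 1/4$. Call these measures \emph{bad}.

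For each bad $\mu$, build a set $S_\mu$ by starting from the empty set and adding vertices for as long as some vertex lowers $D_\mu$ by more than $1/(10k)$. Then $\abs{S_\mu} \le 10k^2$. Consider the pairs $j = (y,c)$ with $c \in P_\nu(y)$ and $N_c(y) \cap S_\mu = \emptyset$. For each of them, let $A_j \coloneqq N_c(y)$ and $p_j \coloneqq 10k \cdot \mu(y)$, and let $F_j$ equal $e$ if $R$ misses $A_j$ and $1$ otherwise. For every vertex $z$, the sum $\sum_{j : z \in A_j} p_j$ is $10k$ times the amount by which adding $z$ lowers $D_\mu(S_\mu)$, so it is at most $1$. Moreover, $\bE F_j \le 1 + 2k^{-4}$ and $\sum_j p_j \le 10k^2$. By \eqref{eq:finner},
\[
    \bE \exp\bigl(10k \cdot D_\mu(S_\mu \cup R)\bigr) \le \exp(20/k^2) \le 2.
\]
Hence, $D_\mu(S_\mu \cup R) \ge 1/4$ has probability at most $2e^{-5k/2}$. Since $2^{k+2} e^{-5k/2} < 1/2$, there is an outcome $R_2$ with $\abs{R_2} \le 3\abs{\nu}$ such that $D_\mu(S_\mu \cup R_2) < 1/4$ for every bad $\mu$. The union $S$ of $R_1$, $R_2$, and all the sets $S_\mu$ has size at most $6\abs{\nu} + 120\abs{\cM}/k \le 6\abs{\nu} + 2^k$.
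\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By allowing unused colours, we may assume that $k$ is sufficiently large. Take $\nu$ and $\cM$ from Lemma~\ref{lem:key} and $S$ from Lemma~\ref{lem:sampling}, so that $\abs{S} = \cO(2^k \log^2 k)$. Let $x$ be a vertex and let $\mu \in \cM$ settle it. The tails of the good arcs entering $x$ have $\mu$-measure at least $1/4 > D_\mu(S)$. So, one of these tails $y$ receives an arc from $S$ in every colour of $P_\nu(y)$, including the colour of $y \to x$. This gives a monochromatic walk $z \to y \to x$ with $z \in S$. After discarding loops, either $x \in S$ or we have a monochromatic path from $S$ to $x$ with at most two arcs.
\end{proof}

For the lower bound, we use one block of vertices for every subset of the first $k-2$ colours. The last two colours ensure that no block can be dominated cheaply from outside.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
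Let $m \coloneqq 2^{k-2}$, and list the subsets of $[k-2]$ as $P_1, \dots, P_m$ in non-decreasing order of size. Then $P_j \setminus P_i$ is non-empty whenever $i < j$. Let $\Omega$ be a set of size $m^{m+1}$, and let the block $V_j$ consist of all subsets of $\Omega$ of size $m^j$. We define a tournament on $V_1 \cup \dots \cup V_m$. Inside each block, place a transitive tournament of colour $k$. For $y \in V_i$ and $x \in V_j$ with $i < j$, add the arc $x \to y$ in colour $k-1$ if $y \subseteq x$, and otherwise add the arc $y \to x$ in colour $\min(P_j \setminus P_i)$.

Colour $k$ is transitive by construction, and colour $k-1$ is strict containment. An arc of colour $c \le k-2$ leads from a block $V_i$ with $c \notin P_i$ to a block $V_j$ with $c \in P_j$. No two such arcs are consecutive, so colour $c$ is transitive as well.

Let $S$ be a set of fewer than $m$ vertices, and choose a block $V_j$ that is disjoint from $S$. The members of $S$ cover at most $(m-1)m^m < \abs{\Omega}$ elements, so some $\omega \in \Omega$ lies in none of them. The members of $S$ in blocks before $V_j$ cover at most $(m-1)m^{j-1} \le m^j - 1$ elements. Hence, there is a vertex $x \in V_j$ that contains all these members as well as $\omega$. It sends an arc to every member of $S$ in an earlier block, because it contains that member. It also sends an arc to every member of $S$ in a later block, because it is not contained in that member. Therefore, $S$ does not dominate $x$.
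\end{proof}

\end{document}
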